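\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\DIFF}{\mathrm D}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}}

\title[Hessian--Schatten total variation on fixed meshes]{Density in Hessian--Schatten Energy on Fixed Meshes}
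\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Continuous and piecewise linear (CPWL) functions are dense in energy for the Hessian--Schatten total variation (HTV). The known proofs use a mesh that follows the Hessian of the function to be approximated. We show that the mesh can be fixed in advance. In every dimension $n\ge2$ we construct shape-regular, quasi-uniform triangulations of size $h$ on which every function of bounded HTV on a Lipschitz domain is approximated in $W^{1,1}$ at the rate $h^{2/(n+5)}$, with no increase of energy. We also determine the optimal size of a fixed mesh. To approximate all smooth functions with energy excess $\eps$ and sufficiently small gradient error $\delta$, the necessary and sufficient number of simplices is of order $\eps^{-n(n-1)/2}\delta^{-n}$ for arbitrary triangulations, and of order $\eps^{-n(n+1)/2}\delta^{-n}$ for shape-regular, quasi-uniform ones.
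\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a linear inverse problem, an unknown function on a domain $\Omega\subseteq\RR^n$ has to be recovered from finitely many linear measurements. A common approach is to solve
\begin{equation}\label{eq:inv}
\min_f\ \mathcal E(f)+\mathcal R(f),
\end{equation}
where $\mathcal E$ measures the misfit with the data and $\mathcal R$ is a regularizer. The Hessian--Schatten total variation (HTV) is the regularizer obtained by integrating the nuclear norm of the Hessian \cite{ACU}. On continuous and piecewise linear (CPWL) functions it is a finite sum of gradient jumps, weighted by the areas of the facets. It is therefore natural to restrict \eqref{eq:inv} to the functions that are affine on the simplices of a given mesh, as in the learning schemes of \cite{CAU,PGU}.

The theoretical support for using CPWL functions is their density in energy. Ambrosio, Aziznejad, Brena and Unser proved that every function of bounded HTV on the square is a uniform limit of CPWL functions with convergent HTV \cite[Theorem 21]{AABU}. They conjectured density in every dimension, and this was proved by Ambrosio, Brena and Conti \cite[Section 2]{ABC}. Both proofs interpolate a smooth function on a mesh whose local orientation follows the eigenvectors of the Hessian. Such meshes also appear in earlier work of Fu and Scott \cite{FS}.

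In these results the mesh depends on the function, which in \eqref{eq:inv} is the unknown. The dependence cannot simply be dropped, since density fails on the usual uniform meshes (Remark \ref{rem:uniform}). A similar obstruction is known for convexity constraints \cite{CL}. Elements of higher degree give convergent schemes for energies of this type \cite{BCDMP}, but they leave the CPWL class. For the length of curves, on the other hand, Radin and Sadun showed that one fixed mesh, the pinwheel tiling, is asymptotically isotropic \cite{RS}.

The aim of this paper is to remove the dependence of the mesh on the function, and to compute the cost of doing so. There are two main results.
\begin{enumerate}
\item In every dimension, one family of shape-regular, quasi-uniform triangulations gives density in energy for all functions of bounded HTV on all bounded Lipschitz domains. The rate of convergence is algebraic and uniform on the unit ball of the HTV (Theorem \ref{thm:main}).
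\item For smooth functions we find, up to constant factors, the least number of simplices of a fixed mesh that achieves a given energy excess and a given small gradient error. We do so both for arbitrary and for regular triangulations, and the two answers differ (Theorem \ref{thm:size}).
\end{enumerate}

The meshes are obtained by inserting a sparse set of hyperplanes into a uniform mesh. We then interpolate the function plus an oscillating corrector, which moves its Hessian onto these hyperplanes. The corrector is a second-order version of the laminates used by Babadjian and Iurlano \cite{BI}. Pushing vertices away from a hypersurface before cutting goes back to Whitney \cite{Wh}. The lower bounds combine Lipschitz truncation with a second moment argument in the style of C\'ordoba \cite{Co}. That about $\eps^{-(n-1)/2}$ directions are needed for an accuracy $\eps$ is familiar from the theory of Euclidean spanners \cite{LS}, where incidence estimates for tubes have also been used for lower bounds \cite{BKM}.

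After some preliminaries (Section \ref{sec:prelim}), we state the main results and prove all upper bounds in Section \ref{sec:density}. The lower bounds are proved in Section \ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$ and $\Omega\subseteq\RR^n$ is a bounded, connected, open set with Lipschitz boundary. We write $|A|$ for the Lebesgue measure of $A$ and $B_r(A)$ for its open $r$-neighbourhood. We fix an even, nonnegative mollifier $\rho_r=r^{-n}\rho(\cdot/r)$ supported in $B_r(0)$. Constants $C_n$, $C_\kappa$ and $C$ depend only on $n$, on $(n,\kappa)$ and on $\Omega$, respectively, and may change from line to line. For a unit vector $\nu$ we set
\[
q_\nu(x):=\tfrac12(\nu\cdot x)^2 .
\]

\subsection{Hessian--Schatten total variation}
Let $|M|_1$ be the sum of the singular values of a matrix $M$. We denote by $\BH(\Omega)$ the space of functions $f\in W^{1,1}_{\rm loc}(\Omega)$ such that $\DIFF\nabla f$ is a finite measure, and by $|\DIFF^2f|$ the total variation of this measure with respect to $|\cdot|_1$. This is the HTV, denoted by $|\DIFF_1^2f|$ in \cite{AABU}.

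We use the following facts from \cite[Section 3]{AABU}. The HTV is lower semicontinuous under $L^1_{\rm loc}$ convergence. It satisfies $|\DIFF^2(\rho_r*f)|(A)\le|\DIFF^2f|(B_r(A))$ for open sets $A$. After subtracting a suitable affine function from $f\in\BH(\Omega)$, we have
\begin{equation}\label{eq:poincare}
\|f\|_{W^{1,1}(\Omega)}\le C|\DIFF^2f|(\Omega).
\end{equation}

The next lemma is a quantitative form of the usual smoothing on Lipschitz domains; compare \cite{EG}.

\begin{lem}\label{lem:smooth}
Let $f\in\BH(\Omega)$ satisfy \eqref{eq:poincare} and let $r>0$ be small, depending on $\Omega$. There is $f_r\in C^\infty(B_{2r}(\Omega))$ such that
\[
\int_{B_{2r}(\Omega)}|\nabla^2f_r|_1\le(1+Cr)|\DIFF^2f|(\Omega),\qquad
\|\rho_r*f_r-f\|_{W^{1,1}(\Omega)}\le Cr|\DIFF^2f|(\Omega).
\]
If $f\in C(\bar\Omega)$, then $\|\rho_r*f_r-f\|_{L^\infty(\Omega)}+r^2\|\nabla^2f_r\|_\infty\to0$ as $r\to0$.
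\end{lem}

\begin{proof}
Let $d:=\dist(\cdot,\RR^n\setminus\Omega)$. By the cone property, $\partial\Omega$ is covered by finitely many small balls, each with a unit vector $v_i$, such that $d(x+tv_i)\ge d(x)+ct$ for all small $t>0$ and all $x\in\bar\Omega$ near the $i$-th ball. Here $c=c(\Omega)>0$. Take smooth functions $\chi_i\ge0$ supported in these balls, with sum $1$ near $\partial\Omega$, and set $\Psi_t(x):=x+t\sum_i\chi_i(x)v_i$. Moving along the $v_i$ one at a time, we find that $d(\Psi_t(x))\ge ct$ for all $x\in\bar\Omega$ and all small $t$. Moreover, $\Psi_t$ is a diffeomorphism with $|\nabla\Psi_t-\mathrm{Id}|+|\nabla^2\Psi_t|\le Ct$.

For $t=7r/c$, the function $\tilde f:=f\circ\Psi_t$ is defined on $B_{3r}(\Omega)$. The chain rule and \eqref{eq:poincare} give $|\DIFF^2\tilde f|(B_{3r}(\Omega))\le(1+Cr)|\DIFF^2f|(\Omega)$. Integrating along the segments $t'\mapsto\Psi_{t'}(x)$, which stay in $\Omega$, gives $\|\tilde f-f\|_{W^{1,1}(\Omega)}\le Cr|\DIFF^2f|(\Omega)$. The function $f_r:=\rho_r*\tilde f$ then satisfies both estimates. If $f$ has modulus of continuity $\omega$, both terms in the last claim are at most $C\omega(Cr)$.
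\end{proof}

\subsection{Triangulations}
A \emph{triangulation} $\TT$ is a locally finite, face-to-face decomposition of $\RR^n$ into closed $n$-simplices. Its faces of dimension $n-1$ are called \emph{facets}. We denote by $V(\TT)$ the space of continuous functions that are affine on each simplex, and by $I$ the Lagrange interpolation operator onto $V(\TT)$. For $g\in V(\TT)$, the gradient jumps across a facet $\sigma$ with unit normal $\xi_\sigma$ by a multiple $[g]_\sigma\xi_\sigma$ of the normal. Hence, as in \cite[Remark 20]{AABU},
\begin{equation}\label{eq:jumps}
\DIFF\nabla g=\sum_\sigma[g]_\sigma\,\xi_\sigma\otimes\xi_\sigma\,\HH^{n-1}|_\sigma,\qquad
|\DIFF^2g|=\sum_\sigma\big|[g]_\sigma\big|\,\HH^{n-1}|_\sigma .
\end{equation}

\begin{defn}
A triangulation is \emph{$(\kappa,h)$-regular} if each simplex has diameter at most $h$ and contains a ball of radius $\kappa h$.
\end{defn}

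In a $(\kappa,h)$-regular triangulation, the area of each facet is comparable to $h^{n-1}$, and a ball of radius $r\ge h$ meets at most $C_\kappa(r/h)^n$ simplices. On each simplex $T$ we have
\begin{equation}\label{eq:stable}
|\nabla Iw|\le C_\kappa\Lip(w;T).
\end{equation}
The basic example is the Kuhn triangulation, in which each cube of a cubic grid is split into $n!$ congruent simplices.

\section{A Density Result on Fixed Meshes}\label{sec:density}

\subsection{Definitions and the Main Results}

\begin{thm}\label{thm:main}
There are $\kappa_n>0$ and, for all small $h>0$, a $(\kappa_n,h)$-regular triangulation $\TT_h$, depending only on $n$ and $h$, with the following property. For every $h\le h_0(\Omega)$ and every $f\in\BH(\Omega)$ there is $g_h\in V(\TT_h)$ such that
\begin{equation}\label{eq:main}
|\DIFF^2g_h|(\Omega)\le|\DIFF^2f|(\Omega),\qquad
\|g_h-f\|_{W^{1,1}(\Omega)}\le Ch^{\frac2{n+5}}\,|\DIFF^2f|(\Omega).
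\end{equation}
In particular, $|\DIFF^2g_h|(\Omega)\to|\DIFF^2f|(\Omega)$ as $h\to0$. If $f\in C(\bar\Omega)$, then also $g_h\to f$ uniformly in $\Omega$.
\end{thm}

For $\Omega=(0,1)^2$, every $f\in\BH(\Omega)$ is continuous on $\bar\Omega$ by \cite[Proposition 13 and Lemma 17]{AABU}. Hence Theorem \ref{thm:main} contains \cite[Theorem 21]{AABU}, as well as density in energy on cubes of any dimension \cite{ABC}.

\begin{rem}
Let $\mathcal R=|\DIFF^2\cdot|(\Omega)$ in \eqref{eq:inv}. If $\mathcal E$ is continuous on $W^{1,1}(\Omega)$, the infimum over $V(\TT_h)$ converges to the infimum over $\BH(\Omega)$. If $\mathcal E$ is Lipschitz and a minimizer exists, the difference is $O(h^{2/(n+5)})$. Both claims follow by using $g_h$ as a competitor.
\end{rem}

\begin{rem}\label{rem:uniform}
Theorem \ref{thm:main} is false for Kuhn triangulations, and for any family with finitely many facet normals. Indeed, choose $\nu$ with $|\nu\cdot\xi_\sigma|\le a<1$ for all facets. By \eqref{eq:jumps}, $\partial_\nu^2g\le a^2|\DIFF^2g|$ as measures. Thus $g_h\to q_\nu$ implies $\liminf|\DIFF^2g_h|(\Omega)\ge a^{-2}|\DIFF^2q_\nu|(\Omega)$. Nevertheless, $\TT_h$ differs from a Kuhn triangulation only on a set of density $O(h^{2/(n+5)})$.
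\end{rem}

We next ask how large a fixed mesh has to be.

\begin{defn}
A triangulation $\TT$ is \emph{$(\eps,\delta)$-accurate} for $f$ if there is $g\in V(\TT)$ with
\[
|\DIFF^2g|(\Omega)\le|\DIFF^2f|(\Omega)+\eps,\qquad\|\nabla g-\nabla f\|_{L^1(\Omega)}\le\delta .
\]
Consider the triangulations that are $(\eps,\delta)$-accurate for all $f\in C^3(\RR^n)$ whose second and third partial derivatives are bounded by $1$. We denote by $N(\eps,\delta)$ the least number of simplices meeting $\Omega$ in such a triangulation. We define $N_\kappa(\eps,\delta)$ in the same way, allowing only triangulations that are $(\kappa,h)$-regular for some $h$.
\end{defn}

\begin{thm}\label{thm:size}
Let $0<\kappa\le\kappa_n$ and let $\eps>0$ be small, depending on $\Omega$ and $\kappa$. Then
\begin{alignat}{2}
N(\eps,\delta)&\asymp\eps^{-\frac{n(n-1)}2}\delta^{-n}&\qquad&\text{for }0<\delta\le\delta_0(\eps,\Omega),\label{eq:N}\\
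N_\kappa(\eps,\delta)&\asymp\eps^{-\frac{n(n+1)}2}\delta^{-n}&&\text{for }0<\delta\le\eps^2.\label{eq:Nk}
\end{alignat}
The implicit constants depend only on $\Omega$ and, in \eqref{eq:Nk}, on $\kappa$. Both lower bounds hold for all $\delta\le\eps^2$, even if accuracy is required only for the functions $q_\nu$.
\end{thm}

Without the condition on the energy, $C\delta^{-n}$ simplices of a Kuhn triangulation would suffice. The powers of $\eps$ are thus the exact cost of that condition on a fixed mesh.

\begin{rem}
We do not determine the best exponent in \eqref{eq:main}, where the approximation is uniform over nonsmooth functions. Proposition \ref{prop:lower} below, with $\eps=\sqrt\delta$, shows that no family of $(\kappa,h)$-regular triangulations allows an exponent larger than $4/(n+5)$. So the exponent in Theorem \ref{thm:main} is within a factor $2$ of the best one.
\end{rem}

\subsection{Construction of the Meshes}
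Fix an integer $L\ge1$. Let $\MM$ contain one vector from each pair $\pm m$ with $m\in\ZZ^n$ and $\max_k|m_k|=L$. Then $\#\MM\le C_nL^{n-1}$, and no two vectors of $\MM$ are parallel. We set $\nu_m:=m/|m|$.

\begin{lem}\label{lem:directions}
There are continuous functions $c_m$, $m\in\MM$, on the space of symmetric matrices such that
\[
M=\sum_mc_m(M)\,\nu_m\otimes\nu_m,\qquad\sum_m|c_m(M)|\le(1+nL^{-2})|M|_1 .
\]
\end{lem}

\begin{proof}
Let $v$ be a unit vector, and let $\bar m$ be the positive multiple of $v$ with $\max_k|\bar m_k|=L$. Round the coordinates of $\bar m$ independently to adjacent integers, preserving their means. This gives a random vector $m\in\pm\MM$, whose coordinates have variances $\beta_k\le1/4$. Then
\[
|\bar m|^2\,v\otimes v=\mathbb E[m\otimes m]-\sum_k\beta_k\,e_k\otimes e_k .
\]
Since $Le_k\in\pm\MM$, this writes $v\otimes v$ as a combination of the $\nu_m\otimes\nu_m$. The absolute values of the coefficients add up to at most $1+2\sum_k\beta_k/|\bar m|^2\le1+nL^{-2}$.

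By the spectral theorem, the convex hull of the matrices $\pm\nu_m\otimes\nu_m$ contains every symmetric $M$ with $|M|_1\le(1+nL^{-2})^{-1}$. Triangulate the boundary of this polytope using only its vertices. The barycentric coordinates, taken with the corresponding signs and extended by positive homogeneity, define the $c_m$.
\end{proof}

Given $s>0$, let $\PP_m$ be the family of hyperplanes $\{m\cdot x=kLs\}$, $k\in\ZZ$. Their spacing lies between $s/\sqrt n$ and $s$. The family $\PP:=\bigcup_m\PP_m$ is periodic with respect to $Ls\ZZ^n$. A regular mesh cannot contain all these hyperplanes when $L$ is large, because some of them meet at small angles. We measure the part that is missed as follows.

\begin{defn}
Let $\TT$ be $(\kappa,h)$-regular, and let $\Gamma_m$ be the union of the simplices whose interior meets a hyperplane of $\PP_m$. We say that $\TT$ has \emph{defect} at most $\tau$ if
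\[
|\Gamma_m\cap Q|\le\tau\,\frac hs\,|Q|
\]
for every $m\in\MM$ and every cube $Q$ of side $Ls$ with edges parallel to the axes.
\end{defn}

\begin{lem}\label{lem:mesh}
\begin{enumerate}[label=\rm(\alph*)]
\item There is a $(\kappa,\sqrt ns)$-regular triangulation with zero defect and with at most $C_nL^{n^2}$ simplices in each period cube. Here $\kappa$ depends on $n$ and $L$, but not on $s$.
\item There is $\kappa_n>0$, depending only on $n$, such that for every $h<s/(4\sqrt n)$ there is a $(\kappa_n,h)$-regular triangulation with defect at most $C_nL^{n-1}h/s$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The family $\PP$ contains the hyperplanes $\{x_k=js\}$, $j\in\ZZ$. It therefore cuts $\RR^n$ into polytopes of diameter at most $\sqrt ns$. Take the barycentric subdivision of this complex. It has zero defect, it is periodic, and it depends on $s$ only through a dilation. This gives $\kappa$.

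A simplex of the subdivision corresponds to a chain of faces of dimensions $0,\dots,n$. Such a chain is determined by $n$ choices of a side and by an ordered list of $n$ hyperplanes, the first $k$ of which intersect in the affine hull of the face of dimension $n-k$. At most $C_nL^n$ hyperplanes meet a period cube, and the bound follows.

(b) Start from the Kuhn triangulation whose simplices have diameter $h/2$. Fix $c=c(n)>0$ so small that moving each vertex by at most $ch$ always produces a triangulation with diameters at most $h$ and volumes at least $ch^n$. Call a vertex $v$ \emph{free} if $B_{2h}(v)$ meets at most one hyperplane of $\PP$. If a free vertex has distance less than $ch$ from a hyperplane, move it along the normal to distance exactly $ch$. In the resulting triangulation $\TT'$, every free vertex has distance at least $ch$ from all hyperplanes.

Mark the edges of $\TT'$ that have two free endpoints and meet a hyperplane. A marked edge meets exactly one hyperplane, at a point that divides it into two parts of length at least $ch$. Enumerate the marked edges. In this order, bisect each of them at its crossing point, together with all current simplices that contain it. Each bisection preserves the face-to-face property, and each simplex of $\TT'$ is affected by at most $n(n+1)/2$ of them. We obtain a triangulation $\TT$. A bisection does not increase diameters and multiplies volumes by at least $c$. Hence $\TT$ is $(\kappa_n,h)$-regular with $\kappa_n$ depending only on $n$.

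Let $T\in\TT'$ have only free vertices. At most one hyperplane meets $T$. All edges of $T$ that cross it are bisected, and all new vertices in $T$ lie on it. So no simplex of $\TT$ inside $T$ has vertices strictly on both sides of the hyperplane.

Consequently, each simplex in $\Gamma_m$ lies in a simplex of $\TT'$ with a vertex $v$ that is not free. Since $4h<s/\sqrt n$, the ball $B_{2h}(v)$ meets a hyperplane of $\PP_{m'}$ for some $m'\ne m$. Thus every point of $\Gamma_m$ is within distance $4h$ of both $\PP_m$ and $\PP_{m'}$, for some $m'\neq m$. As $m$ and $m'$ are independent integer vectors, the map $x\mapsto(m\cdot x,m'\cdot x)/(Ls)$ sends the uniform probability on $Q$ to the uniform probability on $\RR^2/\ZZ^2$. The points close to both families therefore fill a fraction at most $C_n(h/s)^2$ of $Q$. We conclude by summing over $m'$.
\end{proof}

\subsection{A Corrected Interpolant}

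\begin{prop}\label{prop:interp}
Let $\TT$ be $(\kappa,h)$-regular with defect at most $\tau$, and assume that $h\le\sqrt ns$ and $2\sqrt nLs\le r$. Let $f$ be of class $C^2$ on $U:=B_{2r}(\Omega)$, with integrable Hessian. Set
\[
F:=\rho_r*f,\qquad A(x):=r^{-n}\int_{B_{2r}(x)}|\nabla^2f|_1 .
\]
Then there is $g\in V(\TT)$ such that
\begin{gather}
|\DIFF^2g|(\Omega)\le\big(1+nL^{-2}\big)\Big(1+C_\kappa\Big(\frac sr+\tau\Big)\Big)\int_U|\nabla^2f|_1,\label{eq:energy}\\
|g-F|\le C_ns^2A,\qquad|\nabla g-\nabla F|\le C_\kappa sA\qquad\text{a.e. in }\Omega.\label{eq:error}
\end{gather}
If $\tau=0$, the constant $C_\kappa$ in \eqref{eq:error} can be replaced by $C_n+C_\kappa s/r$.
\end{prop}

\begin{proof}
\step{1} We define $g$. Let $\Theta_m$ be the function of $\nu_m\cdot x$ that equals $q_{\nu_m}$ on the hyperplanes of $\PP_m$ and is affine between consecutive ones. It is convex, and $w_m:=\Theta_m-q_{\nu_m}$ satisfies
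\begin{equation}\label{eq:saw}
0\le w_m\le s^2/8,\qquad|\nabla w_m|\le s/2,\qquad|\DIFF^2\Theta_m|=\Delta\Theta_m=1+\Delta w_m .
\end{equation}
Set $b_m:=c_m(\nabla^2f)$ in $U$ and $b_m:=0$ elsewhere, and let $a_m:=\rho_r*b_m$. In $B_r(\Omega)$ we have $\nabla^2F=\sum_ma_m\,\nu_m\otimes\nu_m$. Since $h\le r/2$, Lemma \ref{lem:directions} gives
\begin{equation}\label{eq:coeff}
\sum_m|\nabla^ka_m(y)|\le C_nr^{-k}A(x)\qquad\text{for }x\in\Omega,\ |y-x|\le h,\ k=0,1,2 .
\end{equation}
We set
\[
G:=F+\sum_ma_mw_m,\qquad g:=IG
\]
on the simplices that meet $\Omega$, and we give $g$ the value zero at all other vertices.

\step{2} We freeze the coefficients. Fix $x\in\Omega$. We claim that on $\bar B_h(x)$, up to an affine function,
\begin{equation}\label{eq:freeze}
G=\sum_ma_m(x)\Theta_m+R_x,\qquad\text{with }\Lip(R_x)\le C_n\frac{hs}rA(x).
\end{equation}
Indeed, take for $R_x(y)$ the remainder in the second-order Taylor expansion of $F$ at $x$, plus
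\[
\sum_m\Big(\big(a_m(y)-a_m(x)\big)w_m(y)-w_m(x)\nabla a_m(x)\cdot(y-x)\Big).
\]
By \eqref{eq:coeff}, the gradient of the Taylor remainder is at most $C_nh^2A(x)/r$. The gradient of the sum is
\[
\sum_m\Big(\big(a_m(y)-a_m(x)\big)\nabla w_m(y)+w_m(y)\nabla a_m(y)-w_m(x)\nabla a_m(x)\Big),
\]
which is at most $C_n(hs/r+hs^2/r^2)A(x)$ by \eqref{eq:saw} and \eqref{eq:coeff}. This proves \eqref{eq:freeze}.

\step{3} We prove \eqref{eq:error}. The first bound follows from $|IF-F|\le C_nh^2A$ and from \eqref{eq:saw} and \eqref{eq:coeff}. The same two estimates give $|\nabla G-\nabla F|\le C_nsA$.

On a simplex not contained in $\Gamma_m$ we have $I\Theta_m=\Theta_m$. On any ball of radius $h$, the function $\Theta_m$ differs from an affine function by a function with Lipschitz constant $h+s/2$. Hence \eqref{eq:stable} gives, on all simplices and all facets,
\begin{equation}\label{eq:crude}
|\nabla(I\Theta_m-\Theta_m)|\le C_\kappa s,\qquad\big|[I\Theta_m]_\sigma\big|\le C_\kappa s .
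\end{equation}
By \eqref{eq:freeze}, at almost every $x\in\Omega$,
\[
|\nabla g-\nabla G|\le\sum_m|a_m|\,|\nabla(I\Theta_m-\Theta_m)|+C_\kappa\frac{hs}rA .
\]
The sum is at most $C_\kappa sA$, and it vanishes if $\tau=0$. This proves both bounds on the gradient.

\step{4} We prove \eqref{eq:energy}. If $x\in\Omega$ lies on a facet $\sigma$, the two simplices adjacent to $\sigma$ lie in $\bar B_h(x)$. So \eqref{eq:freeze} and \eqref{eq:stable} give
\[
\big|[g]_\sigma\big|\le\sum_m|a_m(x)|\,\big|[I\Theta_m]_\sigma\big|+C_\kappa\frac{hs}rA(x).
\]
We integrate over the facets. Their total area in a ball of radius $2r$ is at most $C_\kappa r^n/h$. By Fubini's theorem and $|a_m|\le\rho_r*|b_m|$, we obtain
\begin{equation}\label{eq:fubini}
|\DIFF^2g|(\Omega)\le\sum_m\int_U|b_m|\,\big(\rho_r*|\DIFF^2I\Theta_m|\big)+C_\kappa\frac sr\int_U|\nabla^2f|_1 .
\end{equation}
The measure $|\DIFF^2I\Theta_m|$ agrees with $|\DIFF^2\Theta_m|$ on every facet that does not belong to a simplex in $\Gamma_m$. By \eqref{eq:saw},
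\[
\rho_r*|\DIFF^2\Theta_m|=1+(\Delta\rho_r)*w_m\le1+C_ns^2/r^2 .
\]
Since $r\ge Ls$, a ball of radius $r$ meets at most $C_\kappa\tau(h/s)(r/h)^n$ simplices in $\Gamma_m$. By \eqref{eq:crude}, the facets of each of them carry a mass at most $C_\kappa sh^{n-1}$. Therefore
\[
\rho_r*|\DIFF^2I\Theta_m|\le1+C_ns^2/r^2+C_\kappa\tau .
\]
We insert this in \eqref{eq:fubini} and use Lemma \ref{lem:directions}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For small $h$, set
\[
L:=\lfloor h^{-1/(n+5)}\rfloor,\qquad r:=L^{-2},\qquad s:=L^{-4},
\]
and let $\TT_h$ be given by Lemma \ref{lem:mesh}(b). Its defect is at most $C_nL^{n+3}h\le C_nr$, and $s/r=r$. It differs from the Kuhn triangulation only within distance $2h$ of $\PP$, that is, on a set of density at most $C_nL^{n-1}h/s\le C_nr$.

Since $V(\TT_h)$ contains the affine functions, we may assume \eqref{eq:poincare}. Apply Proposition \ref{prop:interp} to the function $f_r$ of Lemma \ref{lem:smooth}. We have $\|A\|_{L^1(\Omega)}\le C|\DIFF^2f|(\Omega)$, so the resulting $g\in V(\TT_h)$ satisfies
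\[
|\DIFF^2g|(\Omega)\le(1+C_1r)|\DIFF^2f|(\Omega),\qquad\|g-f\|_{W^{1,1}(\Omega)}\le Cr|\DIFF^2f|(\Omega),
\]
with $C_1=C_1(\Omega)$. By \eqref{eq:poincare}, the function $g_h:=g/(1+C_1r)$ satisfies \eqref{eq:main}. The energies converge by lower semicontinuity. If $f\in C(\bar\Omega)$, then $\|g-F\|_{L^\infty(\Omega)}\le C_ns^2\|\nabla^2f_r\|_\infty$, and uniform convergence follows from the last claim of Lemma \ref{lem:smooth}.\qed

\subsection{Proof of the Upper Bounds in Theorem \ref{thm:size}}
Let $\delta\le\eps^2$, let $\eta>0$ be a small constant depending on $\Omega$, and set
\[
L:=\lceil(\eta\eps)^{-1/2}\rceil,\qquad r:=\eta\sqrt\delta,\qquad s:=\eta^2\delta .
\]
Then $L^{-2}$, $r$ and $s/r$ are at most $\eta\eps$, and $2\sqrt nLs\le r$. If the second and third partial derivatives of $f$ are bounded by $1$, then, in the notation of Proposition \ref{prop:interp},
\[
A\le C_n,\qquad|\nabla F-\nabla f|\le C_nr^2,\qquad\int_U|\nabla^2f|_1\le|\DIFF^2f|(\Omega)+Cr\le C .
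\]
For the second inequality we used that $\rho$ is even.

For \eqref{eq:Nk}, take the triangulation of Lemma \ref{lem:mesh}(b) with $h:=sL^{-(n+1)}$. Its defect is at most $C_nL^{-2}$. By Proposition \ref{prop:interp}, it is $(C\eta\eps,C\eta^2\delta)$-accurate for $f$, hence $(\eps,\delta)$-accurate if $\eta$ is small. The number of its simplices meeting $\Omega$ is at most $Ch^{-n}\le C\eps^{-n(n+1)/2}\delta^{-n}$.

For \eqref{eq:N}, take the triangulation of Lemma \ref{lem:mesh}(a). Now $\kappa$ depends on $\eps$. However, $\tau=0$, so $C_\kappa$ appears only multiplied by $s/r=\eta\sqrt\delta$. If $\delta$ is so small that $C_\kappa\sqrt\delta\le\eps$, we reach the same conclusion. The number of simplices meeting $\Omega$ is at most $CL^{n^2}(Ls)^{-n}\le C\eps^{-n(n-1)/2}\delta^{-n}$.\qed

\section{Lower Bounds on the Size of a Fixed Mesh}\label{sec:lower}

The following proposition completes the proof of Theorem \ref{thm:size}, since a $(\kappa,h)$-regular triangulation needs at least $|\Omega|/h^n$ simplices to cover $\Omega$.

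\begin{prop}\label{prop:lower}
Let $\eps>0$ be small and $0<\delta\le\eps^2$. Let $\TT$ be $(\eps,\delta)$-accurate for $q_\nu$, for every unit vector $\nu$. Then the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item At least $C^{-1}\eps^{-n(n-1)/2}\delta^{-n}$ simplices meet $\Omega$.
\item If $\TT$ is $(\kappa,h)$-regular, then $h\le C'\eps^{(n+1)/2}\delta$.
\end{enumerate}
In {\rm(ii)}, the constant $C'$ and the threshold for $\eps$ depend on $\Omega$ and $\kappa$.
\end{prop}

The idea is as follows. For each $\nu$, the facets of $\TT$ contain almost flat hypersurfaces with normal close to $\nu$, at spacing of order $\delta$. Those coming from about $\eps^{-(n-1)/2}$ well separated directions cannot cluster, so most points are within distance $\ell\approx\eps^{(n-1)/2}\delta$ of one of them. This bounds the diameter of most simplices. In a regular mesh, two such hypersurfaces cannot cross at a small angle without bending, and this gives one more factor $\eps$.

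\begin{proof}
The proof uses two parameters, a large number $M$ and a radius $\beta\in(0,1/4]$, which are fixed in Steps 4 and 5. Constants $C$ do not depend on them, whereas constants $C'$ may depend on $M$, $\beta$ and $\kappa$. We always assume that $\eps$ is small in terms of all of these.

\step{1} We reduce to piecewise constant functions. Let $g_\nu\in V(\TT)$ be the approximation of $q_\nu$, and set $u_\nu:=\partial_\nu g_\nu$. This function is constant on each simplex, and
\[
\int_\Omega|u_\nu-\nu\cdot x|\le\delta,\qquad|\DIFF u_\nu|(\Omega)\le|\DIFF^2g_\nu|(\Omega)\le|\Omega|+\eps .
\]
Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $|\nabla\chi|\le C/\sqrt\delta$, equal to $1$ at distance larger than $\sqrt\delta$ from $\partial\Omega$. Integration by parts gives $\int\chi\dd\DIFF_\nu u_\nu\ge|\Omega|-C\sqrt\delta$. Since $\sqrt\delta\le\eps$, the nonnegative measure $|\DIFF u_\nu|-\DIFF_\nu u_\nu$ has mass at most $C\eps$ on a fixed ball compactly contained in $\Omega$. After a translation and a dilation, and the corresponding normalization of $u_\nu$, we may assume that
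\begin{equation}\label{eq:excess}
\int_{B_3(0)}|u_\nu-\nu\cdot x|\le C\delta,\qquad\big(|\DIFF u_\nu|-\DIFF_\nu u_\nu\big)(B_3(0))\le C\eps .
\end{equation}
We write $B:=B_1(0)$.

\step{2} We approximate level sets by Lipschitz graphs. Fix $\nu$ and write $x=(y,z)$, with $y\in\nu^\perp$ and $z=\nu\cdot x$. Let $D_t(y)$ denote the discs in $\nu^\perp$, and set $D:=D_2(0)$ and $Z:=D\times(-2,2)$. If $E$ is a union of simplices with inner unit normal $\xi$, its \emph{excess} is the measure
\[
\mu_E:=(1-\xi\cdot\nu)\HH^{n-1}|_{\partial E}=\tfrac12|\xi-\nu|^2\HH^{n-1}|_{\partial E}.
\]
Set $s:=M\delta$. For $t_j=t_0+js$, let $E_j$ be the union of the closed simplices on which $u_\nu>t_j$. We only use indices with $|t_j|<3/2$. By \eqref{eq:excess} and the coarea formula, we can choose $t_0$ so that
\begin{equation}\label{eq:levels}
s\sum_j\mu_{E_j}(Z)\le C\eps,\qquad s\sum_j\big|(E_j\triangle\{z>t_j\})\cap Z\big|\le C\delta .
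\end{equation}
Let $\mu_j$ be the projection of $\mu_{E_j}|_Z$ onto $D$, and define
\[
\varphi_j(y):=2-\int_{-2}^21_{E_j}(y,z)\dd z .
\]
Then $s\sum_j\|\varphi_j-t_j\|_{L^1(D)}\le C\delta$.

Let $D'\subseteq D$ be a Borel set, and write $|D'|$ for its $(n-1)$-dimensional measure. The integral of $\xi\cdot\nu$ over the part of $\partial E_j\cap Z$ above $D'$ is at most $|D'|$. Hence this part has area at most $|D'|+\mu_j(D')$. Up to sign, $\DIFF\varphi_j$ is the projection of the component of $\xi\HH^{n-1}|_{\partial E_j\cap Z}$ orthogonal to $\nu$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|\DIFF\varphi_j|(D')\le\Big(2\mu_j(D')\big(|D'|+\mu_j(D')\big)\Big)^{1/2}.
\end{equation}
Moreover, the points of $D'$ above which $\partial E_j\cap Z$ has a facet with $\xi\cdot\nu\le0$ form a set of measure at most $\mu_j(D')$. For almost every other $y\in D'$, the function $1_{E_j}(y,\cdot)$ is nondecreasing on $(-2,2)$.

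Let $G_j$ be the set of Lebesgue points $y\in D$ of $\varphi_j$ such that
\begin{enumerate}[label=(\alph*)]
\item $\mu_j(D_t(y))\le M\eps\,t^{n-1}$ for all $t>0$;
\item $|\varphi_j(y)-t_j|\le s/4$;
\item for $|z|<2$, we have $(y,z)\in E_j$ if and only if $z\ge\varphi_j(y)$.
\end{enumerate}
The weak type estimate for the maximal function, Chebyshev's inequality and \eqref{eq:levels} give
\begin{equation}\label{eq:bad}
s\sum_j|D\setminus G_j|\le C/M .
\end{equation}
For $y\in G_j$, property (a) and \eqref{eq:CS} give $|\DIFF\varphi_j|(D\cap D_t(y))\le C\sqrt{M\eps}\,t^{n-1}$. Applying the Poincar\'e inequality on the convex sets $D\cap D_{2^{-k}t}(y)$ and summing over $k$, we get
\begin{equation}\label{eq:mean}
\int_{D\cap D_t(y)}|\varphi_j-\varphi_j(y)|\le C\sqrt{M\eps}\,t^n .
\end{equation}
Using this at two points $y,y'\in G_j$ with $t=2|y-y'|$, we see that $\varphi_j|_{G_j}$ is Lipschitz with constant $\lambda:=C\sqrt{M\eps}$. We extend it to a $\lambda$-Lipschitz function $\gamma_j:\nu^\perp\to[t_j-s/4,t_j+s/4]$.

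We call $p=(y,\varphi_j(y))$, with $y\in G_j$, a \emph{good point} of $E_j$. If $B_t(p)\subseteq Z$, then
\begin{equation}\label{eq:good}
\mu_{E_j}(B_t(p))\le M\eps\,t^{n-1},\qquad
\big|\big(E_j\triangle\{z>\nu\cdot p\}\big)\cap B_t(p)\big|\le C\lambda t^n .
\end{equation}
The first bound is (a). For the second, use \eqref{eq:mean} on the vertical segments where $1_{E_j}$ is nondecreasing. The other segments lie above a set of measure at most $M\eps\,t^{n-1}$.

\step{3} We show that the graphs are equidistributed. Every spherical cap of radius $\beta$ contains a set $\NN$ of
\[
K:=\big\lfloor C^{-1}(\beta/(M\lambda))^{n-1}\big\rfloor
\]
unit vectors at mutual distance at least $M\lambda$. Set
\[
\ell:=Ms/K\le C'\eps^{(n-1)/2}\delta .
\]
For small $\eps$ we have $\ell\le s/4$ and $s\le\min\{\lambda,1/M\}$. For each $\nu\in\NN$, with the objects of Step 2, define
\[
S_\nu:=\bigcup_j\{|z-\gamma_j(y)|<\ell\},\qquad
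Y_\nu:=\bigcup_j\{|z-\gamma_j(y)|<4\ell,\ y\in D\setminus G_j\}.
\]
We claim that, for $M$ large and any measurable $W\subseteq B$,
\begin{equation}\label{eq:claim}
|W\cap S_\nu|\le2|Y_\nu|\ \text{ for all }\nu\in\NN\qquad\Longrightarrow\qquad|W|\le C/\sqrt M .
\end{equation}

Let $X_\nu:=\frac s{2\ell}1_{S_\nu}$. On each line parallel to $\nu$, the set $S_\nu$ has one interval of length $2\ell$ inside each interval $|z-t_j|\le s/2$. Hence $\big|\int_BX_\nu-|B|\big|\le Cs$.

Let $\nu\ne\nu'$ in $\NN$ form the angle $\vartheta$, so that $\sin\vartheta\ge M\lambda/2$. We use primes for the objects associated with $\nu'$. Let $\Pi$ be a two-dimensional plane parallel to $\nu$ and $\nu'$. On $\Pi$, the affine map $J(x):=(\nu\cdot x,\nu'\cdot x)$ has Jacobian $\sin\vartheta$, and its inverse has Lipschitz constant at most $\sqrt2/\sin\vartheta$. The map $x\mapsto(z-\gamma_j(y),z'-\gamma'_k(y'))$ differs from $J$ by a $\sqrt2\lambda$-Lipschitz map. It is therefore injective on $\Pi$, with Jacobian at least $(1-4/M)^2\sin\vartheta$. So the $j$-th slab of $S_\nu$ and the $k$-th slab of $S_{\nu'}$ intersect in $\Pi$ in a set of area at most $(1+C/M)4\ell^2/\sin\vartheta$.

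If this set meets $B$, then the square of side $s$ centred at $(t_j,t'_k)$ meets the ellipse $J(\Pi\cap B)$. These squares have disjoint interiors, so there are at most $(\HH^2(\Pi\cap B)\sin\vartheta+Cs)/s^2$ such pairs $(j,k)$. Thus
\[
\int_{\Pi\cap B}X_\nu X_{\nu'}\dd\HH^2\le\Big(1+\frac CM\Big)\Big(\HH^2(\Pi\cap B)+\frac{Cs}{\sin\vartheta}\Big).
\]
Integrating over $\Pi$, we get $\int_BX_\nu X_{\nu'}\le|B|+C/M$. We also have $\int_BX_\nu^2\le Cs/\ell=CK/M$. Hence the average $\bar X:=K^{-1}\sum_{\nu\in\NN}X_\nu$ satisfies
\[
\int_B(\bar X-1)^2\le C/M .
\]
Finally, \eqref{eq:bad} gives $\frac s{2\ell}|Y_\nu|\le C/M$. Under the hypothesis of \eqref{eq:claim} we then have $\int_W\bar X\le C/M$, and so
\[
|W|\le\int_B|\bar X-1|+\int_W\bar X\le C/\sqrt M .
\]

\step{4} We prove (i). Take $\beta=1/4$ and cover the unit sphere by $C_n$ caps of radius $\beta$. For $T\in\TT$, let $T^\circ$ be the intersection of its interior with $B$. Call $T$ \emph{long} if $T^\circ$ contains a segment of length $8n\ell$. In this case let $e_T$ be the direction of such a segment, and set
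\[
W_T:=\{x:\ x\pm2\ell e_T\in T^\circ\}\subseteq T^\circ .
\]
By convexity, $W_T$ contains the image of $T^\circ$ under the homothety of ratio $1-\frac1{2n}$ centred at the midpoint of the segment. Hence $|W_T|\ge|T^\circ|/2$.

Fix one of the caps, with its set $\NN$, and let $W$ be the union of the sets $W_T$ with $e_T$ in this cap. Let $\nu\in\NN$, and let $x\in W_T\subseteq W$ lie in the $j$-th slab of $S_\nu$. We have $e_T\cdot\nu\ge3/4$ and $\lambda\le1/4$. So the points $x\pm2\ell e_T$ lie strictly on opposite sides of the graph of $\gamma_j$, at vertical distance less than $4\ell$ from it. They are interior points of the same simplex, so both or neither belong to $E_j$. By property (c), at least one of them lies in $Y_\nu$.

The two maps $x\mapsto x\pm2\ell e_T$ are injective and measure preserving on $W$, because the sets $T^\circ$ are disjoint. Thus $|W\cap S_\nu|\le2|Y_\nu|$, and \eqref{eq:claim} applies. Summing over the caps, we find that the long simplices cover a part of $B$ of measure at most $C/\sqrt M$. We fix $M$ so that this is at most $|B|/2$. Each of the other simplices covers a part of measure at most $C\ell^n$. So at least $C^{-1}\ell^{-n}$ simplices meet $B$, which proves (i).

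\step{5} We begin the proof of (ii) by finding two transversal surfaces that pass close to each other. Since at most $C_\kappa(1+1/h)^n$ simplices meet $B$, Step 4 gives $h\le C'\eps^{(n-1)/2}\delta$.

Now take $\beta:=\kappa/300$ and two caps of radius $\beta$ whose centres are at distance $102\beta$. For each cap, apply \eqref{eq:claim} to $W:=B\setminus\bigcup_{\nu\in\NN}(S_\nu\setminus Y_\nu)$. If $M$ is fixed large enough, the two sets $W$ do not cover $B$. So there are a point $x\in B$, directions $\nu,\nu'$ with
\[
100\beta\le|\nu-\nu'|\le104\beta,
\]
and level sets $E$ of $u_\nu$ and $E'$ of $u_{\nu'}$ having good points $p$ and $p'$ within distance $\ell$ of $x$. Set $\varrho:=\max\{\ell,h\}\le C'\eps^{(n-1)/2}\delta$. It suffices to prove that $h\le C'\eps\varrho$.

For $w$ orthogonal to $\nu$ and $\nu'$ with $|w|\le\varrho$, consider the parallelogram
\[
P_w:=\{b\in x+w+\operatorname{span}(\nu,\nu'):\ |\nu\cdot(b-x)|\le10\varrho,\ |\nu'\cdot(b-x)|\le10\varrho\}.
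\]
If $n=2$, the only choice is $w=0$, and we use the counting measure in $w$. The sine of the angle between $\nu$ and $\nu'$ is at least $50\beta$. Hence $P_w$ has diameter less than $\varrho/\beta$ and is contained in $B_{\varrho/\beta}(x)$.

Call a facet of $\partial E$ \emph{tilted} if its inner normal satisfies $|\xi-\nu|>\beta$, and similarly for $\partial E'$ and $\nu'$. A tilted facet carries an excess at least $h^{n-1}/C'$. By \eqref{eq:good}, at most $C'\eps(\varrho/h)^{n-1}$ tilted facets meet $B_{\varrho/\beta}(x)$. Each of them meets $P_w$ only for $w$ in a set of measure at most $Ch^{n-2}$. So the fraction of $w$ for which $P_w$ meets a tilted facet is at most $C'\eps\varrho/h$.

The second estimate in \eqref{eq:good} and Fubini's theorem show that, except for a fraction $C'\sqrt\eps$ of the $w$, the following holds:
\begin{equation}\label{eq:strips}
\begin{aligned}
&P_w\cap\{2\varrho<\nu\cdot(b-x)<5\varrho\}\ \text{ meets }E,\\
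&P_w\cap\{-5\varrho<\nu\cdot(b-x)<-2\varrho\}\ \text{ meets }\RR^n\setminus E,
\end{aligned}
\end{equation}
and the same is true for $E'$ and $\nu'$. Suppose that $h>C'\eps\varrho$, with $C'$ large enough. Then some $P_w$ has these properties and meets no tilted facet. We show in the last step that this is impossible.

\step{6} Let $O$ be a convex open neighbourhood of $P_w$ that meets no tilted facet. If $\nu\cdot v>\beta|v|$, then $\xi\cdot v>0$ on $\partial E\cap O$, so $1_E$ is nondecreasing in $O$ in the direction $v$. Since $E$ is a union of simplices, for $a,b\in O$ we have
\begin{equation}\label{eq:cone}
\begin{aligned}
a\in E,\quad\nu\cdot(b-a)>\beta|b-a|\quad&\Longrightarrow\quad b\in\operatorname{int}E,\\
a\notin\operatorname{int}E,\quad\nu\cdot(b-a)<-\beta|b-a|\quad&\Longrightarrow\quad b\notin E .
\end{aligned}
\end{equation}
The same holds for $E'$ and $\nu'$.

By \eqref{eq:strips} and \eqref{eq:cone}, the side of $P_w$ where $\nu\cdot(b-x)=10\varrho$ lies in the interior of $E$, and the opposite side lies outside $E$. The other two sides lie, respectively, in the interior of $E'$ and outside $E'$. The Poincar\'e--Miranda theorem, applied to the two signed distance functions, gives a point $a\in P_w\cap\partial E\cap\partial E'$.

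By \eqref{eq:cone}, every point $b\in O\cap(E\triangle E')$ satisfies
\[
|\nu\cdot(b-a)|\le(\beta+|\nu-\nu'|)|b-a|\le105\beta\,|b-a| .
\]
On the other hand, a simplex containing $a$ has diameter at most $h$ and contains a ball of radius $\kappa h$. By convexity, it has interior points $b$ arbitrarily close to $a$ with $|\nu\cdot(b-a)|\ge\frac\kappa2|b-a|$. Since $105\beta<\kappa/2$, each simplex containing $a$ is contained in both of $E$ and $E'$ or in neither.

Hence $E$ and $E'$ coincide near $a$, and their boundaries share a facet through $a$ with the same inner normal. This facet is tilted for neither set, so $|\nu-\nu'|\le2\beta$. This contradicts the choice of $\nu$ and $\nu'$, and proves (ii).
\end{proof}

\end{document}
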